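\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\nv}{\mathbf{n}}
\newcommand{\field}{\mathbf{k}}
\newcommand{\Field}{\mathbf{K}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\Init}{In}
\DeclareMathOperator{\Skel}{Skel}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Char}{char}

\title{Face numbers of Cohen--Macaulay subcomplexes\\ of laminar matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
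The face numbers of Cohen--Macaulay subcomplexes of a laminar matroid,
that is, of any complex built from simplices by joins and skeleta, are
characterized over every field. This extends a theorem of Browder and
Novik and settles their question on positive characteristic. Laminar
matroids are shown to be the largest minor-closed class with a
characterization of this form; for general matroids the possible face
numbers depend on the field. The other question of Browder and Novik,
which asks for a numerical characterization, receives a negative answer
in the following sense: recognizing the $h$-vectors of
$\av$-balanced Cohen--Macaulay complexes is NP-hard.
\end{abstract}

\section{Introduction}

Fix a simplicial complex $\Lambda$. Which $f$-vectors, or equivalently
which $h$-vectors, occur among its Cohen--Macaulay (CM) subcomplexes of
full dimension?

When $\Lambda$ is a skeleton of a simplex, the answer is due to Stanley
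\cite{St77}: the $h$-vectors in question count the monomials of
multicomplexes by degree. Joins of such skeleta lead to $\av$-balanced
complexes, treated by Stanley \cite{St79} and by Bj\"orner, Frankl, and
Stanley \cite{BFS}. Joins of boundaries of simplices were treated by Novik
\cite{Nov} and Browder \cite{Br}. Browder and Novik \cite{BN} unified these
results. Given disjoint sets $V_1,\dots,V_m$ of sizes $n_i\geq a_i>0$ and
$d\leq\sum a_i$, they considered
\[
\Lambda_d(\nv,\av)=\{\tau\subseteq V_1\cup\dots\cup V_m \ :\
|\tau|\leq d,\ \ |\tau\cap V_i|\leq a_i \mbox{ for all } i\},
\]
and proved that its $\Q$-CM subcomplexes of dimension $d-1$, its shellable
ones, and the multicomplexes inside a certain poset of monomials all give
the same vectors. They asked whether this remains true in positive
characteristic \cite[Question 3.3]{BN}, and whether the vectors have a
numerical description \cite[Question 1.2]{BN}. We address both questions,
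extend the theorem to all laminar matroids, and show what fails beyond them.

Our ambient complexes are encoded as follows. Let $V$ be a set of size $n$,
and let $\A=(A_1,\dots,A_r)$ be a sequence of nonempty subsets of $V$, with
repetitions allowed, such that for $i<j$ either $A_i\subseteq A_j$ or
$A_i\cap A_j=\emptyset$. Write $i\preceq j$ if $i\leq j$ and
$A_i\subseteq A_j$. Take variables $x_1,\dots,x_r$ and put
\[
X_j=\{x_i : i\preceq j\},\qquad c_j=|A_j|-|X_j|,\qquad d=n-r.
\]
We call $\A$ a \emph{laminar system} if all $c_j$ are nonnegative. Writing
$\mu_Z$ for the part of a monomial $\mu$ in the variables $Z$, define
\begin{align*}
\Lambda(\A)&=\{\tau\subseteq V \ :\ |\tau\cap A_j|\leq c_j
   \mbox{ for all } j\},\\
S(\A)&=\{\mu=x_1^{u_1}\cdots x_r^{u_r} \ :\ \deg\mu_{X_j}\leq c_j
   \mbox{ for all } j\}.
\end{align*}
The complex $\Lambda(\A)$ is pure of dimension $d-1$, and the complexes of
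this form are exactly the laminar matroids (Lemma~\ref{transversal}). A
multicomplex $M\subseteq S(\A)$ is \emph{stable} if $\mu x_j/x_i\in M$
whenever $\mu\in M$, $x_i$ divides $\mu$, and $i\prec j$. The remaining
terms in our main theorem are recalled in Section~\ref{prelim}.

\begin{theorem}\label{main}
Let $\A$ be a laminar system and let $\field$ be any field. For
$h=(h_0,\dots,h_d)\in\Z^{d+1}$ the following are equivalent:
\begin{enumerate}
\item some $(d-1)$-dimensional $\field$-CM subcomplex of $\Lambda(\A)$ has
$h$-vector $h$;
\item some $(d-1)$-dimensional shellable subcomplex of $\Lambda(\A)$ has
$h$-vector $h$;
\item some $(d-1)$-dimensional vertex decomposable subcomplex of
$\Lambda(\A)$ has $h$-vector $h$;
\item some multicomplex $M\subseteq S(\A)$ has $F$-vector $h$;
\item some stable multicomplex $M\subseteq S(\A)$ has $F$-vector $h$.
\end{enumerate}
\end{theorem}

\noindent
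To obtain $\Lambda_d(\nv,\av)$, list each $V_i$ exactly $n_i-a_i$ times, and
then list $V=\bigcup V_i$ exactly $\sum a_i-d$ times. Then $S(\A)$ is the
poset $S_d(\mathbf{X},(\infty,\av))$ of \cite[Theorem 1.1]{BN}, so that
theorem holds over every field. Theorem~\ref{main} also has a version for
flag $h$-vectors, which covers the flag characterization of \cite{BFS}; see
Remark~\ref{flag}. The identity $h(\Lambda(\A))=F(S(\A))$ for the ambient
complex itself is a case of Oh's theorem on cotransversal matroids
\cite{Oh}.

Does Theorem~\ref{main} extend to all matroids? Call a multicomplex $S$ a
\emph{$\field$-model} of a matroid complex $\Lambda$ if the $F$-vectors of
the multicomplexes contained in $S$ are exactly the $h$-vectors of the
full-dimensional $\field$-CM subcomplexes of $\Lambda$. Say that $S$ is
\emph{defined by degree bounds} if it is cut out by inequalities
$\deg\mu_Z\leq c_Z$, where $Z$ ranges over an arbitrary family of sets of
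variables.

\begin{theorem}\label{limits}
\begin{enumerate}[(a)]
\item Let $\field$ be a field. A matroid is laminar if and only if each of
its minors has a $\field$-model defined by degree bounds.
\item The graphic matroid of $K_4$ has no model over any field.
\item For each prime $p$ there are a matroid $\Lambda$ and a vector $h$ such
that $h$ is the $h$-vector of a full-dimensional $\field$-CM subcomplex of
$\Lambda$ if and only if $\Char\field\neq p$.
\item There is a matroid with a full-dimensional subcomplex that is CM over
every field, but whose $h$-vector belongs to no shellable subcomplex.
\end{enumerate}
\end{theorem}

We turn to numerical descriptions. In the classical cases these come from
the theorems of Macaulay \cite{Mac}, Clements and Lindstr\"om \cite{CL}, and
Frankl, F\"uredi, and Kalai \cite{FFK}, and they can be checked in
polynomial time. Chong \cite{Ch2} determined when lexicographic segments
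give such a description for colored multicomplexes, and found that they
rarely do. He also described the flag $f$-vectors of colored complexes by
generalized Macaulay representations \cite{Ch1}. Following Nevo \cite{Nevo},
we measure a characterization by the cost of testing it. Recall that a pure
complex is \emph{$\av$-balanced} if it is a full-dimensional subcomplex of
$\Lambda_d(\nv,\av)$ for $d=\sum a_i$ and some $\nv$.

\begin{theorem}\label{hard}
Fix a field $\field$. The following problems are NP-hard, even if $\av$ and
$\nv$ are written in unary. Here $d=\sum a_i$ and $h\in\Z^{d+1}$.
\begin{enumerate}[(a)]
\item Given $\nv,\av,h$, decide whether $h$ is the $h$-vector of a
$(d-1)$-dimensional $\field$-CM subcomplex of $\Lambda_d(\nv,\av)$.
\item Given $\av,h$, decide whether $h$ is the $h$-vector of an
$\av$-balanced $\field$-CM complex.
\end{enumerate}
\end{theorem}

\noindent
Thus, unless $\mathrm{P}=\mathrm{NP}$, the characterization sought in
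\cite[Question 1.2]{BN} cannot be one that is checkable in polynomial time.

Section~\ref{prelim} collects background. In Section~\ref{necessity} we prove
$1.\to4.$ using initial ideals in special coordinates, the method of
\cite{Nov,BN} (see also \cite{Br2}). Section~\ref{compression} proves
$4.\to5.$, and Section~\ref{sufficiency} proves $5.\to3.$ The implications
$3.\to2.\to1.$ are standard. This division of the proof follows
\cite{BFS,BN}. Theorems~\ref{limits} and~\ref{hard} are proved in
Sections~\ref{beyond} and~\ref{numerical}.

\section{Preliminaries}\label{prelim}

For more on the material of this section, see \cite{BH,St96}.

\head{Complexes and multicomplexes.}
A complex on $V$ need not contain every singleton of $V$. We write
$\overline V$ for the simplex on $V$, $\ast$ for the join, and
$\Skel_{i}\Delta$ for the set of faces of $\Delta$ of dimension at most $i$.
If $\Delta$ has dimension $d-1$ and has $f_{i-1}$ faces of size $i$, then its
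$h$-vector is given by
\[
h_\Delta(t)=\sum_{i=0}^d h_it^i=\sum_{i=0}^d f_{i-1}t^i(1-t)^{d-i}.
\]
In particular, $\sum h_i=f_{d-1}$. A \emph{multicomplex} is a nonempty set
$M$ of monomials that contains all divisors of its members. Its $F$-vector
lists the numbers $F_i(M)$ of members of degree $i$. Trailing zeros are
ignored when an $F$-vector is compared with an $h$-vector.

\head{Vertex decomposability.}
A pure complex $\Delta$ is \emph{vertex decomposable} if it is a simplex, or
if it has a vertex $v$ whose deletion $\Delta^0$ and link $\Delta^1$ are
vertex decomposable and $\dim\Delta^0=\dim\Delta$. In the latter case,
counting faces gives
\begin{equation}\label{recursion}
h_\Delta(t)=h_{\Delta^0}(t)+t\,h_{\Delta^1}(t).
\end{equation}
We identify a matroid with its complex of independent sets. Matroids are
vertex decomposable, and vertex decomposable complexes are shellable
\cite{PB}. Shellable complexes are CM over every field.

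\head{Stanley--Reisner rings.}
The ring $\field[\Delta]$ is the quotient of $\field[z_v:v\in V]$ by the
ideal $I_\Delta$ generated by the products $\prod_{v\in\sigma}z_v$ with
$\sigma\notin\Delta$. Its Hilbert series is $h_\Delta(t)/(1-t)^d$. Linear
forms $\theta_1,\dots,\theta_d$ are a \emph{linear system of parameters}
(l.s.o.p.) if $\field[\Delta]/(\theta_1,\dots,\theta_d)$ has finite dimension
over $\field$. If $\Delta$ is $\field$-CM, then every l.s.o.p.\ is a regular
sequence, and
\begin{equation}\label{CM}
\Hilb\big(\field[\Delta]/(\theta_1,\dots,\theta_d),t\big)=h_\Delta(t).
\end{equation}
By Reisner's criterion \cite{Rei}, $\Delta$ is $\field$-CM if and only if the
link of each face, including the empty one, has no reduced homology over
$\field$ below its top dimension. Hence the property is unaffected by field
extensions. It is preserved by joins and by passing to skeleta.

\head{Initial ideals.}
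For monomials of equal degree in $x_1,\dots,x_r$, we declare $\mu$ larger
than $\mu'$ if the last variable in which they differ has the smaller
exponent in $\mu$. For a homogeneous ideal $J$, let $\Init(J)$ be its initial
ideal in this reverse lexicographic order. The monomials outside $\Init(J)$
form a basis of the quotient by $J$ \cite[Theorem 15.3]{Eis}.

\head{Laminar matroids.}
A matroid is \emph{laminar} if its independent sets are defined by upper
bounds on $|\tau\cap A|$, where $A$ runs over a family of sets any two of
which are nested or disjoint. We use two results of Fife and Oxley
\cite[Theorems 1.5 and 1.2]{FO}. First, the laminar matroids are those built
from the empty matroid by adding coloops, truncating, and taking direct
sums; in simplicial terms, they are built from simplices by joins and
skeleta. Second, a matroid is laminar if and only if it has no minor $Y_d$
with $d\geq3$. Here $Y_d$ is the following matroid on $C_1\cup C_2$, where
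$|C_1|=|C_2|=d$ and $|C_1\cap C_2|=1$: its faces are all sets of size at most
$d$ other than $C_1$ and $C_2$.

In a laminar system the sets are nonempty, and so
\begin{equation}\label{meet}
\mbox{for } i\leq j,\qquad A_i\cap A_j\neq\emptyset \iff i\preceq j.
\end{equation}
A \emph{transversal} of $\A$ is a set of distinct elements $t_1,\dots,t_r$
with $t_j\in A_j$.

\begin{lemma}\label{transversal}
The facets of $\Lambda(\A)$ are the complements of the transversals of $\A$.
The complexes $\Lambda(\A)$ are exactly the laminar matroids.
\end{lemma}

\begin{proof}
A set $\tau$ is a face if and only if $|A_j-\tau|\geq|X_j|$ for all $j$. This
holds if $V-\tau$ contains a transversal, because $t_i\in A_j$ for
$i\preceq j$. Conversely, if it holds, choose $t_j\in A_j-\tau$ for
$j=1,2,\dots$ in turn. By \eqref{meet}, at most $|X_j|-1$ elements of $A_j$
are in use when $t_j$ is to be chosen, so we obtain a transversal.

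Each $\Lambda(\A)$ is laminar by definition. The empty system gives a
simplex, concatenating systems on disjoint ground sets gives the join, and
for $d\geq1$ appending $A_{r+1}=V$ gives $\Skel_{d-2}\Lambda(\A)$. So all
laminar matroids arise.
\end{proof}

\section{Multicomplexes from CM complexes}\label{necessity}

{\bf Outline.}
We realize an Artinian reduction of the face ring of
$\Delta\subseteq\Lambda(\A)$ as a quotient of the polynomial ring in
$x_1,\dots,x_r$, and take its standard monomials. The coordinates come from
the usual generic matrix of the set system $\A$, which is also used in
\cite{Sar}. To exclude the monomials outside $S(\A)$, we apply \eqref{CM} to
smaller laminar systems. This step replaces the generic initial ideals of
\cite{BN} and works in all characteristics.

\head{The coordinates.}
Let $\Field$ be an extension of $\field$ containing algebraically
independent elements $\alpha_{iv}$, one for each pair with $v\in A_i$. Let
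$R=\Field[x_1,\dots,x_r]$, and define a map of graded rings
\[
\pi:\Field[z_v:v\in V]\to R,\qquad
\pi(z_v)=\ell_v:=\sum_{i\,:\,v\in A_i}\alpha_{iv}x_i .
\]
For a subcomplex $\Delta$ of $\Lambda(\A)$, let $J_\Delta=\pi(I_\Delta)$.

\begin{lemma}\label{lsop}
The map $\pi$ is onto. If $\Delta$ is a $(d-1)$-dimensional $\field$-CM
subcomplex of $\Lambda(\A)$, then $R/J_\Delta$ has Hilbert series
$h_\Delta(t)$.
\end{lemma}

\begin{lemma}\label{initial}
For each $j$, every monomial of degree $c_j+1$ in the variables $X_j$ lies in
$\Init(J_{\Lambda(\A)})$.
\end{lemma}

\begin{proof}[Proof of $1.\to4.$]
Let $M$ be the set of monomials outside $\Init(J_\Delta)$. It is a
multicomplex, and $F(M)=h(\Delta)$ by Lemma~\ref{lsop}. Since
$J_\Delta\supseteq J_{\Lambda(\A)}$, Lemma~\ref{initial} shows that
$M\subseteq S(\A)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lsop}]
Let $T$ be a transversal. The nonzero terms in the determinant of the forms
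$\ell_v$, $v\in T$, are distinct monomials in the $\alpha_{iv}$, and
$\prod_j\alpha_{jt_j}$ is among them. So these forms are a basis of $R_1$.
Hence $\pi$ is onto, its kernel is generated by $d$ linear forms
$\theta_1,\dots,\theta_d$, and
$R/J_\Delta\cong\Field[\Delta]/(\theta_1,\dots,\theta_d)$.

Let $\xi$ be a common zero of $J_\Delta$ over the algebraic closure of
$\Field$. Then $\{v:\ell_v(\xi)\neq0\}$ is a face of $\Delta$. By
Lemma~\ref{transversal} its complement contains a transversal, which forces
$\xi=0$. Thus $\theta_1,\dots,\theta_d$ is an l.s.o.p., and \eqref{CM}
applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{initial}]
The sets $A_i$ with $i\preceq j$ form a laminar system $\A'$ on the ground
set $A_j$, with variables $X_j$ and with the same numbers $c_i$. Let $\pi'$
be the corresponding map. The matroid $\Lambda(\A')$ is CM of dimension
$c_j-1$. By Lemma~\ref{lsop}, the quotient of $\Field[X_j]$ by
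$\pi'(I_{\Lambda(\A')})$ vanishes in degree $c_j+1$. A monomial $\mu$ as in
the statement is therefore equal to $\pi'(f)$ for some homogeneous
$f\in I_{\Lambda(\A')}$. Non-faces of $\Lambda(\A')$ are non-faces of
$\Lambda(\A)$, so $\pi(f)\in J_{\Lambda(\A)}$.

For $v\in A_j$, it follows from \eqref{meet} that $\pi(z_v)-\pi'(z_v)$
involves only variables $x_l$ with $l>j$. Hence each monomial of
$\pi(f)-\mu$ is divisible by such a variable, and so is smaller than $\mu$.
Thus $\mu$ is the leading monomial of $\pi(f)$.
\end{proof}

\section{Compressing two variables at a time}\label{compression}

Stable multicomplexes are the complements of monomial ideals that are Borel
with respect to a poset, in the sense of \cite{FMS}. We produce them by the
two-variable case of Macaulay's compression \cite{Mac}. Observe first that
$S(\A)$ itself is stable. Indeed, if $i\prec j$, then every $X_l$ containing
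$x_j$ also contains $x_i$, so replacing $x_i$ by $x_j$ increases none of the
degrees $\deg\mu_{X_l}$.

\begin{proof}[Proof of $4.\to5.$]
Give $x_1^{u_1}\cdots x_r^{u_r}$ the weight $\sum_l l\,u_l$. Among the
multicomplexes in $S(\A)$ with $F$-vector $h$, choose $M$ of largest total
weight. We show that $M$ is stable.

Fix $i\prec j$. For $e\geq0$ and a monomial $\nu$ in the variables other than
$x_i,x_j$, let $m(\nu,e)$ be the number of $p\in\{0,\dots,e\}$ with
$\nu x_i^px_j^{e-p}\in M$. Define
\[
M'=\{\nu x_i^px_j^{e-p}\ :\ 0\leq p<m(\nu,e)\}.
\]
Then $F(M')=F(M)$. If $m(\nu,e)>0$, then $M$ contains some
$\nu x_i^px_j^{e-p}$ with $p\geq m(\nu,e)-1$. As $S(\A)$ is stable, it follows
that $M'\subseteq S(\A)$.

The set $M'$ is closed under division by the other variables, because
$m(\nu',e)\geq m(\nu,e)$ when $\nu'$ divides $\nu$. Closure under division by
$x_i$ and $x_j$ follows from the inequality
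\[
m(\nu,e-1)\geq\min\{m(\nu,e),e\}\qquad(e\geq1).
\]
This is clear if $m(\nu,e)=e+1$. Otherwise pick an exponent $p_0$ with
$\nu x_i^{p_0}x_j^{e-p_0}\notin M$. Divide the monomials counted by
$m(\nu,e)$ by $x_j$ if $p<p_0$, and by $x_i$ if $p>p_0$. The results are
distinct and are counted by $m(\nu,e-1)$.

So $M'$ is a multicomplex. If $M'\neq M$, then $M'$ has larger weight. Hence
$M'=M$, and $M$ is closed under replacing $x_i$ by $x_j$.
\end{proof}

\section{Vertex decomposable complexes from multicomplexes}
\label{sufficiency}

{\bf The facets.}
Fix a total order on $V$. To $\mu=x_1^{u_1}\cdots x_r^{u_r}\in S(\A)$ we
attach disjoint \emph{blocks} $B_1,\dots,B_r$, where
\[
B_j \mbox{ consists of the first } u_j+1 \mbox{ elements of }
A_j-(B_1\cup\dots\cup B_{j-1}).
\]
There are enough elements: by \eqref{meet}, the earlier blocks occupy
$\sum_{i\prec j}(u_i+1)$ elements of $A_j$, and
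$\sum_{i\preceq j}(u_i+1)\leq c_j+|X_j|=|A_j|$. Let $t_j$ be the last element
of $B_j$, and set
\[
\tau(\mu)=V-\{t_1,\dots,t_r\}.
\]
This is a facet of $\Lambda(\A)$ by Lemma~\ref{transversal}. When all $A_j$
are equal, the rule is a form of the classical bijection between monomials
and subsets on which the constructions of \cite{BFS,BN} are built. For a
multicomplex $M\subseteq S(\A)$, let $\Delta(M)$ be the complex generated by
the facets $\tau(\mu)$, $\mu\in M$. The implication $5.\to3.$ is the
following statement.

\begin{theorem}\label{vd}
If $M\subseteq S(\A)$ is stable, then $\Delta(M)$ is vertex decomposable and
$h(\Delta(M))=F(M)$.
\end{theorem}

Stability enters through one exchange property.

\begin{lemma}\label{exchange}
Let $v$ be the first element of $A_1$, and let $\mu\in S(\A)$ be divisible by
$x_1$. Then one can delete some of the factors $x_1$ of $\mu$, and replace
each of the others by a variable $x_j$ with $1\prec j$, so that the resulting
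monomial $\mu'$ satisfies $\tau(\mu)-\{v\}\subseteq\tau(\mu')$.
\end{lemma}

\begin{example}
Let $V=\{1,\dots,8\}$ and
$\A=(\{1,2\},\{1,2,3,4\},\{5,6,7\},V)$, so that
$(c_1,c_2,c_3,c_4)=(1,2,2,4)$. The monomial $\mu=x_1x_2x_4$ has blocks
$\{1,2\}$, $\{3,4\}$, $\{5\}$, $\{6,7\}$, and $\tau(\mu)=\{1,3,6,8\}$. If the
first block shrinks to $\{1\}$, the second block can absorb the element $2$
without changing its last element. This gives $\mu'=x_2^2x_4$ and
$\tau(\mu')=\{2,3,6,8\}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{vd}]
We use induction on $|V|$. If $r=0$, then $M=\{1\}$ and $\Delta(M)$ is a
simplex. Assume $r\geq1$, and let $v$ be the first element of $A_1$. By
\eqref{meet}, $v\in A_j$ if and only if $1\preceq j$.

Consider $\A^0=(A_2-\{v\},\dots,A_r-\{v\})$ on $V-\{v\}$, with variables
$x_2,\dots,x_r$. Its sets are nonempty, since $|A_j|\geq|X_j|\geq2$ when
$1\prec j$. The relation $\preceq$ and the numbers $c_j$ are unchanged. So
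$\A^0$ is a laminar system, and $M^0=\{\mu\in M:x_1\nmid\mu\}$ is a stable
multicomplex in $S(\A^0)$. For $\mu\in M^0$ we have $B_1=\{v\}$, and
$\tau(\mu)$ is the same whether it is computed in $\A$ or in $\A^0$. Let
$\Delta^0$ be the complex of $M^0$. If $x_1\notin M$, then
$\Delta(M)=\Delta^0$ and we are done by induction.

Suppose $x_1\in M$. Then $c_j\geq1$ whenever $1\preceq j$. Hence
$\A^1=(A_1-\{v\},\dots,A_r-\{v\})$ is a laminar system on $V-\{v\}$, with the
same relation $\preceq$, in which exactly these $c_j$ are lowered by one. The
set $M^1=\{\mu:x_1\mu\in M\}$ is a stable multicomplex in $S(\A^1)$; let
$\Delta^1$ be its complex. For $\mu\in M^1$, the facet $\tau(x_1\mu)$ of
$\Lambda(\A)$ is obtained by adding $v$ to the facet of $\mu$ in
$\Lambda(\A^1)$. Therefore
\[
\Delta(M)=\Delta^0\cup\big(\overline{\{v\}}\ast\Delta^1\big).
\]
If $\mu\in M$ is divisible by $x_1$, then the monomial $\mu'$ of
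Lemma~\ref{exchange} lies in $M^0$, because $M$ is a stable multicomplex. So
$\Delta^1\subseteq\Delta^0$. This means that $\Delta^0$ is the deletion and
$\Delta^1$ is the link of $v$ in $\Delta(M)$. Both are vertex decomposable by
induction, and $\dim\Delta^0=d-1$. Thus $\Delta(M)$ is vertex decomposable,
and \eqref{recursion} gives
$h_i(\Delta(M))=F_i(M^0)+F_{i-1}(M^1)=F_i(M)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{exchange}]
Let $B_j$, $t_j$, and $u_j$ be the data of $\mu$. Put $C=B_1-\{v\}$, a set of
size $u_1$. For $j=2,\dots,r$ in turn, define
\[
C_j=\{w\in A_j\cap C\ :\ w\notin C_2\cup\dots\cup C_{j-1},\ \ w<t_j\}.
\]
These are disjoint subsets of $C$, and $C_j$ is empty unless $1\prec j$. So
$\mu'=\prod_{j\geq2}x_j^{u_j+|C_j|}$ has the required form. It lies in
$S(\A)$ because $S(\A)$ is a stable multicomplex.

We claim that the blocks of $\mu'$ are $B_1'=\{v\}$ and $B_j'=B_j\cup C_j$
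for $j\geq2$. Suppose this holds for the indices below $j$. The elements of
$A_j$ available to $\mu'$ at step $j$ are those that were available to $\mu$,
together with those of $C-(C_2\cup\dots\cup C_{j-1})$ that lie in $A_j$.
Among all these, the ones not exceeding $t_j$ form the set $B_j\cup C_j$,
which has $u_j+|C_j|+1$ elements. This proves the claim and shows that $B_j'$
ends in $t_j$. Hence $\tau(\mu')=V-\{v,t_2,\dots,t_r\}$, which contains
$\tau(\mu)-\{v\}$.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\begin{remark}\label{flag}
Suppose that $V$ is partitioned into color classes $V_1,\dots,V_m$, and that
each $A_j$ lies in one class. Give $x_j$ the color of that class. All facets
of $\Lambda(\A)$ have the same number $d_l$ of vertices of color $l$. The
flag $h$-polynomial of a full-dimensional subcomplex is its $\Z^m$-graded
Hilbert series times $\prod_l(1-t_l)^{d_l}$. Theorem~\ref{main} remains true
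for flag $h$-vectors, with monomials counted by multidegree. Indeed, $\pi$
preserves multidegrees, and its kernel is generated by $d_l$ linear forms of
each color $l$. Section~\ref{compression} only exchanges variables of the
same color. Finally, \eqref{recursion} holds with $t$ replaced by $t_l$,
where $l$ is the color of $v$.
\end{remark}

\section{Beyond laminar matroids}\label{beyond}

Here we prove Theorem~\ref{limits}.

\head{Models.}
If $S$ is a model of $\Lambda$, then $F(S)=h(\Lambda)$. To see this, note
that $h(\Lambda)=F(M)$ for some $M\subseteq S$, and that $F(S)=h(\Delta)$ for
some $\Delta\subseteq\Lambda$. Now $|M|$ is the number of facets of $\Lambda$
and $|S|$ is the number of facets of $\Delta$, so $M=S$. We discard all
variables that do not belong to $S$.

\begin{proof}[Proof of Theorem~\ref{limits}(a)]
Minors of laminar matroids are laminar, so one direction follows from
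Theorem~\ref{main}. For the other, it suffices to show that $Y_d$, $d\geq3$,
has no model $S$ defined by degree bounds. Suppose it has one.

The $h$-vector of the $(d-1)$-skeleton of a simplex with $n$ vertices counts
the monomials of degree at most $d$ in $n-d$ variables. The complex $Y_d$ is
such a skeleton, with $n=2d-1$, minus two facets. Hence $S$ consists of all
monomials of degree at most $d$ in $d-1$ variables, except for two of degree
$d$. Deleting the vertex in $C_1\cap C_2$ from $Y_d$ leaves the
$(d-1)$-skeleton of a simplex with $2d-2$ vertices. So $S$ contains all
monomials of degree at most $d$ in some $d-2$ of the variables, and the
remaining variable $x$ divides both missing monomials.

One missing monomial, say $\mu$, differs from $x^d$ and is thus divisible by
a second variable $y$. It violates some bound $\deg\mu_Z\leq c_Z$. All
monomials of degree $d-1$ lie in $S$, so $c_Z=d-1$ and $x,y\in Z$. Then all
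$d+1$ monomials $x^iy^{d-i}$ are missing, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limits}(b)]
This matroid has $6$ vertices, $15$ edges, and $16$ facets, so its $h$-vector
is $(1,3,6,6)$. A model $S$ would consist of all monomials of degree at most
$3$ in $x,y,z$, except for four cubics.

Each edge of the matroid complex lies in at least three facets. A subcomplex
with $h$-vector $(1,3,5,h_3)$ has $14$ edges, hence at most $13$ facets, and
so $h_3\leq4$. If a quadratic monomial divided two of the missing cubics,
then removing its multiples from $S$ would leave the $F$-vector $(1,3,5,F_3)$
with $F_3\geq5$. Therefore no two missing cubics share a quadratic divisor.
At most three of them are divisible by a square, so one is $xyz$, and the
others must be $x^3,y^3,z^3$. But a $4$-cycle of $K_4$ gives a CM subcomplex,
the boundary of a tetrahedron, with $h$-vector $(1,1,1,1)$. This requires the
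cube of a variable to lie in $S$.
\end{proof}

\head{Subcomplexes determined by their $h$-vectors.}
Parts (c) and (d) follow from a general construction.

\begin{proposition}\label{rigid}
Let $\Gamma$ be a $\Q$-CM complex of dimension $e-1$ on a set $W$ with
$|W|>e$. For a sufficiently large set $H$ disjoint from $W$, put
\[
d=e+|H|-2,\qquad \Delta=\Skel_{d-1}(\Gamma\ast\overline H).
\]
Then $\Delta$ lies in a matroid $\Lambda$ of dimension $d-1$ with the
following property. If a $(d-1)$-dimensional subcomplex of $\Lambda$ has
$h$-vector $h(\Delta)$ and is CM over some field, then it equals $\Delta$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{limits}(c) and (d)]
Note that $\Delta$ is $\field$-CM whenever $\Gamma$ is, and that the link of
$H$ in $\Delta$ is $\Skel_{e-3}\Gamma$.

For (c), let $\Gamma_0$ triangulate a disk attached to a circle by a $p$-fold
covering map of its boundary. Its vertex links are connected graphs, and its
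only nonzero reduced integral homology group is $H_1=\Z/p$. So $\Gamma_0$ is
$\field$-CM if $\Char\field\neq p$. Let
$\Gamma=\Gamma_0\ast\Gamma_0\ast\Gamma_0$, so that $e=9$. Then $\Delta$ is
$\field$-CM if $\Char\field\neq p$. If $\Char\field=p$, the K\"unneth formula
gives $\widetilde H_5(\Gamma;\field)\neq0$. The $6$-dimensional link
$\Skel_6\Gamma$ then violates Reisner's criterion, so $\Delta$ is not
$\field$-CM. By Proposition~\ref{rigid}, no other subcomplex of $\Lambda$
with $h$-vector $h(\Delta)$ is $\field$-CM either.

For (d), remove an open ball from the Poincar\'e homology sphere, multiply by
an interval, and let $\Gamma$ be a triangulation of the result. This is an
acyclic $4$-manifold with boundary, so it is CM over every field, and $e=5$.
The link $\Skel_2\Gamma$ is not simply connected, hence not shellable. Links
in shellable complexes are shellable, so $\Delta$ is not shellable. By
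Proposition~\ref{rigid}, no shellable subcomplex of $\Lambda$ has $h$-vector
$h(\Delta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
Put $V=W\cup H$, $n=|V|$, $c=|W|-e$, and $r=c+2=n-d$. Let $\mathcal P$ be the
family of complements in $V$ of the facets of $\Gamma\ast\overline H$. Its
members are $c$-subsets of $W$.

\smallskip\noindent\emph{Step 1: the matroid.}
We use a device of Graham and Sloane \cite{GS}. Identify $V$ with $\Z/n$, and
let $\mathcal T$ be the family of $r$-subsets of $V$ that have sum $0$ and
contain no member of $\mathcal P$. Let $\Lambda$ consist of all sets of size
at most $d$, except the complements of members of $\mathcal T$. No two
excluded sets differ in exactly one element, and the augmentation axiom
follows at once. So $\Lambda$ is a matroid. It contains $\Delta$, since the
complement of a facet of $\Delta$ contains a member of $\mathcal P$.
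Moreover, if $n>4|W|+2$, then
\begin{equation}\label{cover}
\mbox{every $c$-subset $P\notin\mathcal P$ of $V$ lies in a member of }
\mathcal T.
\end{equation}
Indeed, let $\sigma$ be the sum of $P$. There are at most $2(|W|+c)+2$
elements $a$ such that $a$ or $b=-\sigma-a$ lies in $W\cup P$, or $a=b$. For
any other $a$, the set $P\cup\{a,b\}$ belongs to $\mathcal T$.

\smallskip\noindent\emph{Step 2: Hilbert series.}
For a complex $\Sigma$ on $V$, let
$\kappa_\Sigma(t)=(1-t)^n\Hilb(\field[\Sigma],t)$. This polynomial determines
the $f$-vector of $\Sigma$. By inclusion--exclusion, its degree is at most
the size of the union of the minimal non-faces of $\Sigma$. If
$\Delta'=\Skel_{d-1}\Sigma$ has dimension $d-1$, then the Hilbert functions
of $\field[\Sigma]$ and $\field[\Delta']$ agree through degree $d$. Hence
\begin{equation}\label{kappa}
\kappa_\Sigma(t)\equiv(1-t)^rh_{\Delta'}(t)\pmod{t^{d+1}}.
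\end{equation}
For $\Sigma=\Gamma\ast\overline H$ we have
$\kappa_\Sigma=(1-t)^ch_\Gamma(t)$. So $h_i(\Delta)=\eta_i$ for $i\leq d$,
where
\[
\sum_{i\geq0}\eta_it^i=h_\Gamma(t)/(1-t)^2 .
\]
The sequence $\eta$ does not depend on $H$. It is the Hilbert function of a
standard graded algebra, namely an Artinian reduction of $\Q[\Gamma]$ with
two variables adjoined. Recall that every such Hilbert function, over any
field, satisfies Macaulay's bound $\eta_{i+1}\leq\eta_i^{\langle i\rangle}$,
with equality for all large $i$ \cite[Section 4.2]{BH}. Fix $G\geq1$ such
that equality holds for $i\geq G$, and put $G'=G\binom{r+G}{r}$. These
numbers depend only on $\Gamma$. We take $H$ so large that $n>4|W|+2$ and
$d\geq\max\{G',|W|\}$.

\smallskip\noindent\emph{Step 3: uniqueness.}
Let $\Delta'\subseteq\Lambda$ be $\field$-CM of dimension $d-1$ with
$h(\Delta')=h(\Delta)$. We may assume that $\field$ is infinite. Dividing
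$\field[\Delta']$ by an l.s.o.p.\ gives a ring $\field[x_1,\dots,x_r]/J$ with
Hilbert function $\eta_i$ in degrees $i\leq d$. As the l.s.o.p.\ is a regular
sequence, $J$ and $I_{\Delta'}$ have the same number of minimal generators in
each degree. There is no minimal generator of $J$ of degree $i+1$ with
$G\leq i<d$, for otherwise the quotient by the ideal generated by
$J_{\leq i}$ would violate Macaulay's bound. There are at most
$\binom{r+G}{r}$ minimal generators of degree at most $G$. Thus the minimal
non-faces of $\Delta'$ of size at most $d$ cover at most $G'$ vertices.

Let $\Sigma$ be the complex on $V$ with exactly these minimal non-faces. Then
$\Skel_{d-1}\Sigma=\Delta'$. The polynomials $\kappa_\Sigma$ and
$\kappa_{\Gamma\ast\overline H}$ have degree at most $d$, so they are equal
by \eqref{kappa}. Hence $\Sigma$ and $\Gamma\ast\overline H$ have the same
$f$-vector. In particular, $\Sigma$ has $|\mathcal P|$ faces of size $n-c$.
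If $V-P$ is one of them, then $V-T\in\Delta'\subseteq\Lambda$ for every
$r$-set $T\supseteq P$, and \eqref{cover} gives $P\in\mathcal P$. So $\Sigma$
contains every facet of $\Gamma\ast\overline H$. Having the same $f$-vector,
the two complexes coincide, and $\Delta'=\Delta$.
\end{proof}

Theorem~\ref{limits}(a) concerns only models defined by degree bounds, and
leaves the following open.

\begin{question}
Which matroids have a model of some kind?
\end{question}

\section{The numerical problem}\label{numerical}

{\bf Outline.}
We prove Theorem~\ref{hard} by a reduction from \textsc{3-Partition} with
distinct integers. The input consists of positive integers $w_1<\dots<w_m$,
written in unary, where $m=3g$ and $\sum w_i=gB$. For
$T\subseteq\{1,\dots,m\}$ write $w(T)=\sum_{i\in T}w_i$, and call $T$
\emph{good} if $|T|=3$ and $w(T)=B$. The task is to decide whether
$\{1,\dots,m\}$ can be partitioned into good triples. This problem is NP-hard
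\cite{HWW}. We may assume that $g\geq2$ and that all $w_i<B$. Adding $B$ to
each $w_i$ and replacing $B$ by $4B$, we may further assume that
$B/4<w_i<B/2$.

Our vector $h$ will force a multicomplex to omit exactly $g$ monomials in a
certain degree $s$. The entry $h_{s+1}$ will attach a good triple to each of
them, and the later entries will force these triples to cover all indices.

\head{The instance.}
Set
\begin{gather*}
q=B+g^2,\qquad Q=qB,\qquad r=gQ,\qquad L=r^2,\\
r_i=qw_i,\qquad a_i=L+w_i,\qquad n_i=a_i+r_i .
\end{gather*}
Then $\sum r_i=r$ and $d=\sum a_i=g(3L+B)$. Put $s=d-(3L+B)$, and note that
$a_i+1\leq L+B<2L<s$. Let $Z_1,\dots,Z_m$ be disjoint sets of variables with
$|Z_i|=r_i$, and let $S$ be the set of monomials $\mu$ in these variables
with $\deg\mu_{Z_i}\leq a_i$ for all $i$. By Theorem~\ref{main}, $S$ is a
model of $\Lambda_d(\nv,\av)$.

For $y\in\{Q,r\}$, let $\rho_i(y,e)$ be the number of monomials of degree $e$
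in $y$ variables whose degree in a fixed set of $r_i$ of these variables
exceeds $a_i$. Define
\[
u(e)=g\binom{Q+e-1}{e}-\sum_{i=1}^m\rho_i(Q,e),
\]
so that $u(0)=g$ and $u(1)=gQ$. Finally, for $0\leq t\leq d$ let
\[
h_t=\begin{cases}
F_t(S) & \mbox{if } t<s,\\
F_t(S)-u(t-s) & \mbox{if } s\leq t\leq s+L+B,\\
0 & \mbox{if } t>s+L+B.
\end{cases}
\]
All of $d$, $a_i$, $n_i$ are bounded by a polynomial in $g$ and $B$. The
numbers $F_t(S)$ and $\rho_i(Q,e)$ are coefficients of products of explicit
power series, so $h$ can be computed in polynomial time. Theorem~\ref{hard}
therefore follows from the next proposition.

\begin{proposition}\label{reduction}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\{1,\dots,m\}$ can be partitioned into good triples;
\item $h$ is the $h$-vector of a $(d-1)$-dimensional $\field$-CM subcomplex
of $\Lambda_d(\nv,\av)$;
\item $h$ is the $h$-vector of an $\av$-balanced $\field$-CM complex.
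\end{enumerate}
\end{proposition}

We need two counting lemmas. Let $R_j=\binom{r_j+a_j}{a_j+1}$ be the number
of monomials of degree $a_j+1$ in $Z_j$.

\begin{lemma}\label{estimate}
Let $e=a_j+1$ and $y\in\{Q,r\}$. Then $\rho_j(y,e)=R_j$, while
$\rho_i(y,e)=0$ for $i>j$ and $\rho_i(y,e)<R_j/m$ for $i<j$. Moreover, there
are more than $2R_j$ monomials of degree $e$ in $r_j+1$ variables.
\end{lemma}

\begin{proof}
The two equalities are clear. Let $D(k)=\binom{k+e-1}{e}$ be the number of
monomials of degree $e$ in $k$ variables. For $1\leq k\leq r$,
\[
D(k+1)/D(k)=(k+e)/k>L/r=r .
\]
This proves the last assertion. Let $i<j$. A monomial counted by
$\rho_i(y,e)$ is a monomial of degree $a_i+1\leq e$ in $r_i$ variables, times
a monomial of degree $w_j-w_i<B$. Hence $\rho_i(y,e)\leq D(r_i)r^B$. Since
$r_j-r_i\geq q\geq B+1$, we get
$R_j=D(r_j)>r^{B+1}D(r_i)\geq r\rho_i(y,e)$, and $r>m$.
\end{proof}

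Say that $\mu\in S$ has \emph{type} $T$, for a good triple $T$, if
$\deg\mu_{Z_i}=0$ for $i\in T$ and $\deg\mu_{Z_i}=a_i$ for $i\notin T$. Such a
monomial has degree $s$.

\begin{lemma}\label{multiples}
Let $\mu_1,\dots,\mu_g$ be distinct monomials of types $T_1,\dots,T_g$, and
let $m_i$ be the number of $l$ with $i\in T_l$. For $0\leq e\leq L+B$, the
number of monomials of degree $s+e$ in $S$ that are divisible by some $\mu_l$
is
\[
g\binom{Q+e-1}{e}-\sum_{i=1}^m m_i\,\rho_i(Q,e).
\]
\end{lemma}

\begin{proof}
The multiples of $\mu_l$ in $S$ are the products $\mu_l\nu$, where $\nu$ is a
monomial in the $Q$ variables $\bigcup_{i\in T_l}Z_i$ with
$\deg\nu_{Z_i}\leq a_i$. A monomial of degree $e<2L$ violates at most one of
these bounds. So $\mu_l$ has
$\binom{Q+e-1}{e}-\sum_{i\in T_l}\rho_i(Q,e)$ multiples of degree $s+e$.

It remains to see that no monomial is counted twice. Distinct monomials of
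the same type differ in some $Z_i$ in which both have degree $a_i$, so they
have no common multiple in $S$. Distinct good triples share at most one
index, because the $w_i$ are distinct. Hence a common multiple of monomials
of different types has degree at least $d-\max_ia_i>s+2L>s+e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduction}]
Assume (i), and choose one monomial $\mu_l$ of type $T_l$ for each triple
$T_l$ of the partition. Let $M$ consist of the monomials in $S$ of degree at
most $s+L+B$ that are divisible by no $\mu_l$. Lemma~\ref{multiples}, with
all $m_i=1$, gives $F(M)=h$. So (ii) holds by Theorem~\ref{main}. Clearly
(ii) implies (iii).

Assume (iii). By Theorem~\ref{main}, $h=F(M)$ for a multicomplex $M$ on
disjoint sets of variables $Z_1',\dots,Z_m'$, whose members have degree at
most $a_i$ in $Z_i'$. After discarding the variables that are not in $M$, we
have $\sum|Z_i'|=h_1=r$.

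\smallskip\noindent\emph{Step 1: we may assume $M\subseteq S$.}
Let $e=a_j+1$. As $e<s$, the multicomplexes $M$ and $S$ omit the same number
of monomials of degree $e$ in their $r$ variables. By Lemma~\ref{estimate},
this number is at most $\sum_i\rho_i(r,e)<2R_j$. Since $M$ omits all
monomials of degree $e$ in $Z_j'$, the same lemma gives $|Z_j'|\leq r_j$. This
holds for all $j$, and $\sum|Z_j'|=\sum r_j$. So we may identify $Z_j'$ with
$Z_j$.

Let $U=S-M$. It contains every multiple in $S$ of each of its members, and it
has $u(e)$ members of degree $s+e$ for $0\leq e\leq L+B$. Let
$\mu_1,\dots,\mu_g$ be its members of degree $s$, and put
$T_l=\{i:\deg(\mu_l)_{Z_i}<a_i\}$.

\smallskip\noindent\emph{Step 2: $T_l$ is good and $\mu_l$ has type $T_l$.}
Since $\deg\mu_l=s$, we have
\begin{equation}\label{deficit}
|T_l|L+w(T_l)=\sum_{i\in T_l}a_i\geq d-s=3L+B.
\end{equation}
As $w_i<B/2$, this rules out $|T_l|\leq2$. If $|T_l|=3$, it gives
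$w(T_l)\geq B$. If $|T_l|\geq4$, then $w(T_l)>B$ because $w_i>B/4$.

The monomial $\mu_l$ has $q\,w(T_l)$ multiples of degree $s+1$ in $S$, and
two distinct monomials of degree $s$ have at most one common multiple of
degree $s+1$. Therefore
\[
gqB=u(1)\geq q\sum_{l=1}^g w(T_l)-\binom g2 .
\]
Since $q>\binom g2$, it follows that $w(T_l)=B$ for every $l$. Then
$|T_l|=3$, and equality holds in \eqref{deficit}. This forces
$\deg(\mu_l)_{Z_i}=0$ for all $i\in T_l$.

\smallskip\noindent\emph{Step 3: the triples form a partition.}
Let $m_i$ be as in Lemma~\ref{multiples}, so that $\sum m_i=m$. The monomials
counted in that lemma all lie in $U$. Comparing their number with $u(e)$
gives
\[
\sum_{i=1}^m m_i\,\rho_i(Q,e)\geq\sum_{i=1}^m\rho_i(Q,e)
\qquad(0\leq e\leq L+B).
\]
Suppose that $m_j=0$, and take $e=a_j+1$. By Lemma~\ref{estimate}, the left
side is less than $R_j$ and the right side is at least $R_j$, a
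contradiction. So every index lies in one of the $g$ triples $T_l$, and (i)
holds.
\end{proof}

\end{document}
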